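\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pres}[2]{\left\langle #1\ \middle|\ #2\right\rangle}
\newcommand{\ext}[2]{#1\langle #2\rangle}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{\textbf{Two Results on Free Products of Lie Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Grushko's theorem is false for Lie algebras over every
field.  An explicit Lie algebra \(A\) with two defining relations needs
four generators, and four elements still generate the free product of
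\(A\) with a one-dimensional Lie algebra.  The number four is the least
possible: Grushko's formula holds for every free product generated by
three elements.  Our second result is that free decompositions are not
unique.  We exhibit a one-relator Lie algebra with infinitely many
pairwise non-isomorphic decompositions into freely indecomposable
factors.
\end{abstract}

\section*{Introduction}

The rank \(d(L)\) of a group or a Lie algebra \(L\) is the least number
of elements that generate it.  By the theorem of Grushko \cite{Grushko}
and Neumann \cite{Neumann}, finitely generated groups satisfy
\[
 d(B*C)=d(B)+d(C).
 \tag{0.1}
\]
A finitely generated group is therefore a free product of finitely many
freely indecomposable groups.  By Kurosh's theorem \cite{Kurosh}, these
factors are unique up to isomorphism and order.

Both statements make sense for Lie algebras over a field.  Subalgebras
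of free Lie algebras are free \cite{Shirshov53}, but in 1962 Shirshov
showed that the Kurosh subgroup theorem has no direct Lie analogue
\cite{Shirshov62}.  Kukin later described the subalgebras of a free
product by generators and relations \cite{Kukin}.  For recent
substitutes for Bass--Serre theory and for the Kurosh theorem, see
\cite{KMP} and \cite{Blumer}.  Shirshov's example concerns subalgebras,
and it leaves two questions:
\begin{enumerate}[label=(\Alph*)]
\item Does Grushko's formula (0.1) hold for Lie algebras?
\item Do any two free decompositions of a finitely generated Lie algebra
have isomorphic refinements?
\end{enumerate}
To our knowledge, both have remained open.  For positively graded Lie
algebras the answer to (A) is yes, because in that case
\(d(L)=\dim L/[L,L]\).

We answer both questions in the negative over every field.  Write
\(F_j\) for the free Lie algebra of rank \(j\), and let
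\[
 A=\pres{h,e,a,b}{e-[h,e],\ \ a+[e,a]+b-[h,b]}.
 \tag{0.2}
\]
Theorem~\ref{thm:grushko} shows that
\[
 d(A)=d(A*F_1)=4,
 \tag{0.3}
\]
and that \(d(A*B)<d(A)+d(B)\) for every nonzero finitely generated
\(B\).  Theorem~\ref{thm:three} proves (0.1) whenever its left side is
at most three.  Together they show that Grushko's formula holds for all
free products of rank \(m\) exactly when \(m\le3\).

For question (B), let \(G\) be the two-dimensional non-abelian Lie
algebra.  Theorem~\ref{thm:refinement} gives infinitely many pairwise
non-isomorphic, freely indecomposable Lie algebras \(A_n\), beginning
with \(A_1=A\), such that
\[
 A_n*F_1\cong G*F_1*F_1.
 \tag{0.4}
\]

The use of linear relations comes from Mikhailov's counterexample to the Lie
version of Whitehead's asphericity question
\cite[Section~2]{Mikhailov}.  He enlarges a small presentation by
relations that are linear in the new generators.  Such relations are
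governed by a matrix over the enveloping algebra.  A row annihilating
that matrix yields an exact identity in the free Lie ring, and the
identity collapses the algebra.  Our relators resemble two
of his,
\[
 x+[x,[x,y]]\qquad\text{and}\qquad b-[[x,y],b]-[x,c].
\]
Write \(e,h,-a\) for \(x,[x,y],c\), and add the term \(a\) to the second
relator.  The result is (0.2).  In the enveloping algebra, this replaces
\[
 eh+(1-h)e=0
 \qquad\text{by}\qquad
 (1+e)h+(1-h)(1+e)=1.
 \tag{0.5}
\]
The corresponding exact identity, (1.8) below, eliminates one generator
as soon as a spare generator is available.

The second equation in (0.5) defines a stably free module that is not
free.  Such modules over enveloping algebras are due to Artamonov
\cite{Artamonov} and Stafford \cite{Stafford}, and we claim no novelty
for ours.  The use of a stably free module to defeat cancellation goes
back to Hochster's example for commutative rings \cite{Hochster}; for
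cancellation in free products of associative algebras see
\cite{DrenskyYu} and \cite{Belov}.  To pass from modules to ranks of Lie
algebras one must control generating sets that are not linear in the new
generators.  We do this by a Nielsen-type reduction with two gradings,
based on \cite{Shirshov53}.  The positive result in rank three also uses
Bergman's coproduct theorem \cite{Bergman}.

In our examples the failure of additivity grows without bound with the
number of factors; see Remark~\ref{rem:many}.  We do not know whether
\(d(B)+d(C)-d(B*C)\) is bounded for two factors.

\paragraph{AI use statement.}
The proofs and the text of this paper were produced by an AI system.

\section{An explicit four-generator example}

Fix a field \(k\).  We write \(U(L)\) for the enveloping algebra of
\(L\) and \(I(L)\) for its augmentation ideal.  Modules are left modules
unless stated otherwise.  Three standard facts will be used.

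\begin{enumerate}[label=(F\arabic*)]
\item If no member of a family of homogeneous elements of a free Lie
algebra lies in the subalgebra generated by the other members, then the
family freely generates a free subalgebra \cite{Shirshov53}; see also
\cite[Chapter~2]{Reutenauer}.

\item The ring \(U(L)\) embeds in a division ring \(D\) to which the PBW
degree extends, with \(-\deg\) a valuation on \(D\) \cite{Cohn61},
\cite[Section~2.6]{Cohn95}.  The rank of a finitely generated projective
\(U(L)\)-module \(M\) will mean \(\dim_D(D\otimes M)\).  It is additive,
and it is positive for \(M\ne0\) because \(M\) embeds in \(D\otimes M\).

\item Let \(B\) be a subalgebra of \(L\) and put \(R=U(L)\).  By the PBW
theorem, \(R\) is free over \(U(B)\) on either side,
\(RB\cong R\otimes_{U(B)}I(B)\), and \(L\cap RB=B\).  If \(L=B*C\), then
\(R\) is the coproduct of the \(k\)-algebras \(U(B)\) and \(U(C)\).  It
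has a basis of alternating products of nonempty PBW monomials in \(B\)
and in \(C\).  Sorting these products by their last factor gives
\[
 I(B*C)=RB\oplus RC.
 \tag{1.1}
\]
\end{enumerate}

Relations linear in new generators have the following description.  Let
\(H\) be a Lie algebra and \(M\) a \(U(H)\)-module.  The action of \(H\)
extends by derivations to the free Lie algebra \(\Lie(M)\) on the vector
space \(M\).  Put
\[
 \ext HM=H\ltimes\Lie(M).
\]
This algebra is graded, with \(H\) in degree \(0\) and \(M\) in degree
\(1\).  A homomorphism \(\ext HM\to L\) amounts to a homomorphism
\(H\to L\) together with an \(H\)-module map \(M\to L\).  Hence a
presentation of \(\ext HM\) is obtained by adjoining to \(H\) the
generators and relations of the module \(M\), with the action read as
the adjoint action.  In particular,
\[
 \ext H{U(H)^j}=H*F_j,\qquad
 \ext H{M\oplus U(H)}=\ext HM*F_1.
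 \tag{1.2}
\]

Now let
\[
 r=e-[h,e],\qquad G=\pres{h,e}{r},\qquad U=U(G).
\]
For each integer \(n\ge1\) that is nonzero in \(k\), define
\[
 s_n=a+(\operatorname{ad}e)^n(a)+nb-[h,b],\qquad
 A_n=\pres{h,e,a,b}{r,\ s_n}.
 \tag{1.3}
\]
Then \(A_1\) is the algebra \(A\) of (0.2).  The other values of \(n\)
are needed in Section~2.  With \(f_n=1+e^n\in U\), we have
\[
 A_n=\ext G{P_n},\qquad
 P_n=(Ua\oplus Ub)\big/U\bigl(f_na+(n-h)b\bigr).
 \tag{1.4}
\]

\begin{theorem}\label{thm:grushko}
Over every field there is an isomorphism \(A_n*F_1\cong G*F_2\) that is
the identity on \(G\).  Moreover,
\[
 d(A_n)=4,\qquad d(A_n*F_j)=j+3\quad(j\ge1).
 \tag{1.5}
\]
For every nonzero finitely generated Lie algebra \(B\),
\[
 d(A_n*B)\le d(A_n)+d(B)-1.
 \tag{1.6}
\]
\end{theorem}

\begin{proof}
The first two steps concern the module \(P_n\).  The last two transfer
the result to the Lie algebra.

\step{1.  The module is stably free.}
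In \(U\) we have \(e^nh=(h-n)e^n\), and so
\[
 f_nh+(n-h)f_n=n.
\]
Consider the module map
\[
 \theta:Ua\oplus Ub\longrightarrow U,\qquad
 \theta(pa+qb)=ph+qf_n.
\]
It sends the relator in (1.4) to the nonzero scalar \(n\).  That relator
therefore generates a free summand complementary to \(\ker\theta\).  Thus
\[
 P_n\cong\ker\theta,\qquad P_n\oplus U\cong U^2.
 \tag{1.7}
\]
By (1.2), this gives the required isomorphism \(A_n*F_1\cong G*F_2\).

For \(n=1\) the four generators can be checked by hand.  Let \(c\)
generate \(F_1\), and put
\[
 u=a+[h,c],\qquad v=b+c+[e,c].
\]
In the free Lie ring on \(h,e,a,b,c\),
\[
 c=u+[e,u]+v-[h,v]-s_1-[r,c].
 \tag{1.8}
\]
Indeed, the right side minus \(c\) expands to the Jacobi sum
\([e,[h,c]]-[h,[e,c]]+[[h,e],c]\).  So the subalgebra of \(A*F_1\)
generated by \(h,e,u,v\) contains \(c\), and then also \(a\) and \(b\).

\step{2.  The module is not cyclic.}
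Since \(U\) is a domain, the coefficient of \(b\) identifies
\(\ker\theta\) with the left ideal
\[
 J_n=\{q\in U: qf_n\in Uh\}.
\]
This is the annihilator of \(f_n\) in the module \(U/Uh=k[e]\), on which
\(h\cdot e^i=ie^i\).

Filter \(U\) by the degree in \(h\).  Then \(\gr U\) is the polynomial
ring \(k[e,\eta]\), where \(\eta\) is the symbol of \(h\).  An element
\(q_0(e)+q_1(e)h\) lies in \(J_n\) exactly when
\[
 q_0f_n+nq_1e^n=0.
\]
As \(f_n\) and \(e\) are coprime, the solutions are \(q_1=pf_n\),
\(q_0=-npe^n\) with \(p\in k[e]\).  Also \(h(h-n)\in J_n\), so
\(\gr J_n\) contains every multiple of \(\eta^2\).  Therefore
\[
 \gr J_n=\eta\cdot(f_n,\eta).
 \tag{1.9}
\]
The ideal \((f_n,\eta)\) has finite codimension \(n>0\) in
\(k[e,\eta]\), so it is not principal.  If \(J_n=Uq\), then \(\gr J_n\)
would be generated by the symbol of \(q\).  Hence \(P_n\cong J_n\) is
not cyclic.

\step{3.  Two generators can be moved into the base.}
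We prove the following statement for any Lie algebra \(H\) with
\(\dim H\ge2\) and any projective \(U(H)\)-module \(M\).
\begin{quote}
\((*)\)\ \ If \(\ext HM\) is generated by \(m\) elements, then it is
generated by \(m\) elements of which two are linearly independent
elements of \(H\).
\end{quote}
For \(g\in\ext HM\), let \(\bar g\) be its top homogeneous component and
\(\deg g\) the degree of that component.  All elements of \(H\),
including zero, have degree \(0\).  Choose a generating \(m\)-tuple with
the least sum of degrees.  Let \(T\) be the span of those members that
lie in \(H\), and let \(g_1,\ldots,g_l\) be the remaining members.
Suppose, for a contradiction, that \(\dim T\le1\).

First let \(T=kt\) with \(t\ne0\).  By (F3), \(M\) is a submodule of a
free \(k[t]\)-module, so it has a \(k[t]\)-basis \(Z\).  By the
universal property of \(\ext TM\), the subalgebra
\[
 \Phi=T\oplus\Lie(M)=\ext TM
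\]
is the free Lie algebra on \(\{t\}\cup Z\).  If \(T=0\), take for \(Z\)
a \(k\)-basis of \(M\), and omit \(t\) in what follows.

The algebra \(\Phi\) has two compatible gradings.  The degree counts the
letters from \(Z\), and the length counts all letters.  Each
\(\bar g_i\) lies in \(\Phi\).  Let \(\hat g_i\) be its component of
greatest length, and let \(\ell_i\) be that length.  Keeping fixed the
members in \(H\), the basis \(Z\) and the numbers \(\deg g_i\), choose
the generating tuple so that \(\sum\ell_i\) is least.

Suppose that \(\hat g_i=w(t,\hat g_j:j\ne i)\) for a Lie polynomial
\(w\).  All the arguments are homogeneous for both gradings.  We may
thus assume that each monomial of \(w\) has, after substitution, degree
\(\deg g_i\) and length \(\ell_i\).  Replace \(g_i\) by
\[
 g_i'=g_i-w(t,g_j:j\ne i).
\]
The tuple still generates.  The element \(g_i'\) has no component above
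degree \(\deg g_i\).  Its component in that degree is
\(\bar g_i-w(t,\bar g_j:j\ne i)\), which involves only lengths less than
\(\ell_i\).  So either the degree drops, or the degree is unchanged and
\(\ell_i\) drops.  Both contradict our choices.  Also \(t\), having
degree \(0\), is not in the subalgebra generated by the \(\hat g_j\).
By (F1), applied to the length grading,
\(t,\hat g_1,\ldots,\hat g_l\) freely generate a free subalgebra.

Now let \(w(\tau,\gamma_1,\ldots,\gamma_l)\) be an element of a free Lie
algebra that is not a scalar multiple of \(\tau\).  Give \(\tau\) the
bidegree \((0,1)\) and \(\gamma_i\) the bidegree \((\deg g_i,\ell_i)\).
Let \(w_0\) be the nonzero component of \(w\) of lexicographically
greatest bidegree \((\delta,\ell)\).  Then \(\delta>0\).  The component
of \(w(t,g_1,\ldots,g_l)\) of degree \(\delta\) and length \(\ell\) is
\[
 w_0(t,\hat g_1,\ldots,\hat g_l)\ne0.
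\]
Hence \(w(t,g_1,\ldots,g_l)\notin H\).  The subalgebra generated by our
tuple thus meets \(H\) only in \(T\).  This contradicts \(\dim H\ge2\)
and proves \((*)\).

\step{4.  Counting generators.}
Let \(M\) be a finitely generated projective \(U\)-module, and let
\(\mu(M)\) be its least number of generators.  We claim that
\[
 d(\ext GM)=2+\mu(M).
 \tag{1.10}
\]
The inequality \(\le\) is clear.  Conversely, put \(m=d(\ext GM)\).  By
\((*)\), the algebra is generated by \(G\) and \(m-2\) further elements.
Pass to the quotient \(G\ltimes M\) by the components of degree at least
two.  It follows that the degree-one components of these \(m-2\)
elements generate \(M\).  This proves (1.10).

Step~2 gives \(\mu(P_n)=2\), so \(d(A_n)=4\).  Step~1 gives
\(A_n*F_j\cong\ext G{U^{j+1}}\) for \(j\ge1\), and this algebra has rank
\(j+3\).  Finally, if \(d(B)=j\ge1\), then \(A_n*B\) is a quotient of
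\(A_n*F_j\), which proves (1.6).
\end{proof}

\begin{remark}\label{rem:many}
By (1.6) and induction, the free product of \(m\) copies of \(A\) has
rank at most \(3m+1\).  The ranks of its factors add up to \(4m\).
\end{remark}

By (1.5), Grushko's formula fails in every rank from four onwards.  To
exclude smaller examples we use the following consequence of
\cite[Theorem~2.3]{Bergman}.  Let \(R\) be the coproduct of
\(k\)-algebras \(R_1,R_2\), and let \(N_i\) be a finitely generated
\(R_i\)-module.  If
\((R\otimes_{R_1}N_1)\oplus(R\otimes_{R_2}N_2)\) is generated by \(m\)
elements, then there are epimorphisms of \(R_i\)-modules
\(M_i\to N_i\) with
\[
 (R\otimes_{R_1}M_1)\oplus(R\otimes_{R_2}M_2)\cong R^m.
 \tag{1.11}
\]

\begin{theorem}\label{thm:three}
Let \(B\) and \(C\) be Lie algebras over a field.  If \(d(B*C)\le3\),
then \(d(B*C)=d(B)+d(C)\).
\end{theorem}

\begin{proof}
We may assume that \(B\) and \(C\) are nonzero.  They are quotients of
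\(B*C\), so they are finitely generated.  Put \(m=d(B*C)\).  Only the
inequality \(d(B)+d(C)\le m\) needs proof.

\step{1.  The augmentation ideals have small projective covers.}
The ideal \(I(B*C)\) is generated by \(m\) elements as a left ideal.  By
(F3) and Bergman's theorem, there are epimorphisms \(M_B\to I(B)\) and
\(M_C\to I(C)\) satisfying (1.11).  Put
\[
 m_B=\dim_k(k\otimes_{U(B)}M_B),\qquad
 m_C=\dim_k(k\otimes_{U(C)}M_C).
\]
Change rings in (1.11) along the augmentation and along the retraction
\(B*C\to B\) that kills \(C\).  We obtain
\[
 m_B+m_C=m,\qquad M_B\oplus U(B)^{m_C}\cong U(B)^m.
\]
Thus \(M_B\) is a nonzero projective module of rank \(m_B\), and so
\(m_B\ge1\).  The same holds for \(C\).

\step{2.  If \(m_B=1\), then \(\dim B=1\).}
Suppose that \(x,y\in B\) are linearly independent, and let
\(D\supset U(B)\) be as in (F2).  We first show that
\[
 q\in D,\quad xq,\ yq\in U(B)\quad\Longrightarrow\quad q\in U(B).
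 \tag{1.12}
\]
Let \(q\ne0\), and write \(\sigma\) for symbols in \(\gr D\).  This ring
contains the polynomial ring \(\gr U(B)=\operatorname{Sym}(B)\), in
which \(x\) and \(y\) commute.  Hence
\[
 y\,\sigma(xq)=yx\,\sigma(q)=xy\,\sigma(q)=x\,\sigma(yq).
\]
So \(x\) divides \(\sigma(xq)\) in \(\operatorname{Sym}(B)\).  There is
therefore \(q_0\in U(B)\) with \(\deg(xq-xq_0)<\deg(xq)\).  The element
\(q-q_0\) again satisfies the hypothesis of (1.12).  Induction on
\(\deg(xq)\) proves (1.12).

Now assume \(m_B=1\), and let \(\pi:M_B\to I(B)\) be the epimorphism of
Step~1.  The space \(D\otimes M_B\) is one-dimensional.  Every module
map \(\varphi:M_B\to U(B)\) thus has the form \(\varphi(z)=\pi(z)q\) for
some \(q\in D\).  Since \(x\) and \(y\) are values of \(\pi\), (1.12)
gives \(q\in U(B)\).  Consequently every such \(\varphi\) takes values
in \(I(B)\).  But \(M_B\) is projective, so the epimorphism
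\(M_B\to k\otimes M_B\cong k\) lifts to a map \(M_B\to U(B)\).  This
lift does not take values in \(I(B)\), a contradiction.

\step{3.  The remaining case.}
By Steps~1 and~2, one factor is one-dimensional, say \(C=F_1\), and
\(m\ge2\).  If \(\dim B=1\), we are done.  Otherwise \(m_B=2\) and
\(m=3\), and we must show that \(d(B)\le2\).

Apply \((*)\) to \(B*F_1=\ext B{U(B)}\).  This algebra is generated by a
two-generator subalgebra \(X\subset B\) and one element \(g\), which
must have degree \(j>0\).  The component of degree \(j\) embeds in
\(U(B)^{\otimes j}\) with the diagonal action.  The latter module is
free, since \(U(B)\) is a Hopf algebra.  As \(U(B)\) is a domain,
\(\bar g\) has zero annihilator.

Let \((u_i)\) be a basis of \(U(X)\).  The elements \(u_i\cdot\bar g\)
are linearly independent and have the same degree.  By (F1) they freely
generate a free subalgebra of \(\Lie(U(B))\).  They are the top
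components of the elements \(u_i\cdot g\).  Hence every nonzero element
of the subalgebra \(Y\) generated by the \(u_i\cdot g\) has positive
degree.  Since \([X,Y]\subset Y\), we have \(B*F_1=X+Y\).  Intersecting
with \(B\) gives \(B=X\).
\end{proof}

\section{Free decompositions without a common refinement}

A nonzero Lie algebra is freely indecomposable if it is not a free
product of two nonzero subalgebras.  A decomposition into such factors
admits no proper refinement.  Consider the one-relator Lie algebra
\[
 E=\pres{h,e,u,v}{e-[h,e]}=G*F_1*F_1.
 \tag{2.1}
\]
As before, \(n\) ranges over the infinitely many positive integers that
are nonzero in \(k\).

\begin{theorem}\label{thm:refinement}
Over every field, the Lie algebras \(F_1\), \(G\) and \(A_n\) are freely
indecomposable and pairwise non-isomorphic.  Consequently no two of the
decompositions
\[
 E=G*F_1*F_1,\qquad E\cong A_n*F_1
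 \tag{2.2}
\]
have isomorphic refinements.  In particular, \(F_1\) cannot be cancelled
from free products of finitely presented Lie algebras.
\end{theorem}

\begin{proof}
The isomorphisms in (2.2) come from Theorem~\ref{thm:grushko}.  To
compare the factors, we recover \(G\) and then \(P_n\) from \(A_n\).

\step{1.  Every copy of \(G\) in \(B*C\) lies in \(B\) or in \(C\).}
We begin with an equation in \(U\):
\[
 (h-1)q=ep\quad\Longrightarrow\quad
 p=hz,\ \ q=ez\ \text{ for some }z\in U.
 \tag{2.3}
\]
Indeed, \(eU\) is a two-sided ideal with quotient the domain \(k[h]\).
Reduction modulo \(eU\) gives \(q=ez\).  Then \(ep=(h-1)ez=ehz\), and so
\(p=hz\).

Suppose that \(G\subset B*C\), and put \(R=U(B*C)\).  Since \(R\) is a
free left \(U\)-module, (2.3) also holds with \(p,q,z\) in \(R\).  Let
\(\pi:I(B*C)\to RC\) be the \(R\)-linear projection given by (1.1).
Applying it to \((h-1)e=eh\) gives \((h-1)\pi(e)=e\pi(h)\).  Thus
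\[
 \pi(h)=hz,\qquad \pi(e)=ez
\]
for some \(z\in R\).

Filter \(R\) by the number of letters in the alternating basis of (F3).
The associated graded ring is the coproduct of \(\operatorname{Sym}(B)\)
and \(\operatorname{Sym}(C)\).  This is the enveloping algebra of a free
product of two abelian Lie algebras, so it is a domain.  The map \(\pi\)
only deletes basis elements and cannot raise the filtration degree.
Hence \(\pi(e)=ez\) forces \(z\in k\).  Since \(\pi^2=\pi\), we get
\(z=0\) or \(z=1\).  In the first case \(h,e\in RB\), and in the second
\(h,e\in RC\).  By (F3), \(G\subset B\) or \(G\subset C\).

It follows that \(G\) is freely indecomposable.  A free Lie algebra
contains no copy of \(G\), as one sees by comparing the lowest degrees
in \([h,e]=e\).  So \(G\) is the only two-dimensional non-abelian
subalgebra of \(G*F_2\).  By Theorem~\ref{thm:grushko}, the same is true
in \(A_n\).

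\step{2.  The pair \((A_n,G)\) determines the induced module.}
Put \(R_n=U(A_n)\).  For an \(R_n\)-module \(V\), module maps
\(I(A_n)/R_nG\to V\) correspond to derivations \(A_n\to V\) that vanish
on \(G\).  Apply the universal property of \(\ext G{P_n}\) to sections
of \(A_n\ltimes V\to A_n\).  It shows that these derivations correspond,
naturally in \(V\), to \(U\)-module maps \(P_n\to V\).  Therefore
\[
 I(A_n)/R_nG\cong R_n\otimes_UP_n.
 \tag{2.4}
\]
By (1.7), this is a projective \(R_n\)-module of rank one.

\step{3.  The algebra \(A_n\) is freely indecomposable.}
Suppose that \(A_n=B*C\) with both factors nonzero.  By Step~1 we may
assume \(G\subset B\).  Equations (1.1) and (2.4) give
\[
 R_n\otimes_UP_n\cong(R_nB/R_nG)\oplus R_nC.
\]
Both summands are projective, their ranks add up to one, and
\(R_nC\ne0\).  By (F2), the first summand vanishes.  By (F3), \(B=G\),
and
\[
 R_n\otimes_UP_n\cong R_n\otimes_{U(C)}I(C).
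\]
Change rings along the retraction \(G*C\to G\) that kills \(C\).  This
gives
\[
 P_n\cong U\otimes_k\bigl(I(C)/I(C)^2\bigr).
\]
Thus \(P_n\) is free.  It has rank one, so it is cyclic, contrary to
Step~2 of the proof of Theorem~\ref{thm:grushko}.

\step{4.  The integer \(n\) is an invariant.}
Let \(\varphi:A_n\to A_m\) be an isomorphism.  By Step~1 it restricts to
an automorphism \(\alpha\) of \(G\).  Every such automorphism has the
form
\[
 \alpha(e)=\lambda e,\qquad \alpha(h)=h+\nu e
 \qquad(\lambda\in k^\times,\ \nu\in k).
\]
The map \(\varphi\) identifies the modules (2.4) for \(n\) and \(m\).
Change rings along the projection \(\rho:A_m\to G\).  Since
\(\rho\varphi\) restricts to \(\alpha\) on \(G\), the module obtained
from \(P_n\) by change of rings along \(\alpha\) is isomorphic to
\(P_m\).  In other words, the left ideals \(\alpha(J_n)\) and \(J_m\)
are isomorphic.

The ring \(U\) is a Noetherian domain.  An isomorphism between nonzero
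left ideals is thus right multiplication by an element \(pq^{-1}\) of
its division ring of fractions.  Hence \(\alpha(J_n)p=J_mq\) for some
nonzero \(p,q\in U\).  The automorphism \(\alpha\) preserves the
filtration by degree in \(h\) and fixes \(\eta\).  Writing \(\sigma\)
for symbols in \(k[e,\eta]\), we deduce from (1.9) that
\[
 (1+\lambda^ne^n,\ \eta)\cdot\sigma(p)=(1+e^m,\ \eta)\cdot\sigma(q).
 \tag{2.5}
\]
The greatest common divisors of the two sides are \(\sigma(p)\) and
\(\sigma(q)\).  These therefore agree up to a scalar and can be
cancelled.  The remaining ideals have codimensions \(n\) and \(m\), so
\(n=m\).

Finally, each \(A_n\) is infinite-dimensional, so it is isomorphic to
neither \(G\) nor \(F_1\).
\end{proof}

\begin{remark}
The number of indecomposable factors can vary by an arbitrarily large
amount.  Write \(L^{*i}\) for the free product of \(i\) copies of \(L\).
Repeated use of (0.4) gives
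\[
 G^{*m}*F_{m+1}\cong A^{*i}*G^{*(m-i)}*F_{m+1-i}
 \qquad(0\le i\le m).
\]
This Lie algebra is thus a free product of exactly \(j\) freely
indecomposable factors for each \(j\) with \(m+1\le j\le2m+1\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artamonov}
V.~A. Artamonov, Projective modules over universal enveloping algebras,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984), 1123--1137.

\bibitem{Belov}
A.~Belov-Kanel, A.~Elishev, F.~Razavinia, L.~Rowen, J.-T. Yu and
W.~Zhang, Torus actions on free associative algebras, lifting and
Bia{\l}ynicki-Birula type theorems, arXiv:1901.01385.

\bibitem{Bergman}
G.~M. Bergman, Modules over coproducts of rings,
\emph{Trans. Amer. Math. Soc.} \textbf{200} (1974), 1--32.

\bibitem{Blumer}
S.~Blumer, Kurosh theorem for certain Koszul Lie algebras,
arXiv:2201.03034.

\bibitem{Cohn61}
P.~M. Cohn, On the embedding of rings in skew fields,
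\emph{Proc. London Math. Soc.} (3) \textbf{11} (1961), 511--530.

\bibitem{Cohn95}
P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.

\bibitem{DrenskyYu}
V.~Drensky and J.-T. Yu, Cancellation conjecture for free associative
algebras, arXiv:math/0606517.

\bibitem{Grushko}
I.~A. Grushko, On the bases of a free product of groups,
\emph{Mat. Sb.} \textbf{8} (1940), 169--182.

\bibitem{Hochster}
M.~Hochster, Nonuniqueness of coefficient rings in a polynomial ring,
\emph{Proc. Amer. Math. Soc.} \textbf{34} (1972), 81--82.

\bibitem{KMP}
D.~H. Kochloukova and C.~Mart\'inez-P\'erez, Bass--Serre theory for Lie
algebras: a homological approach, arXiv:2101.01411.

\bibitem{Kukin}
G.~P. Kukin, Subalgebras of a free Lie sum of Lie algebras with an
amalgamated subalgebra, \emph{Algebra i Logika} \textbf{11} (1972),
59--86.

\bibitem{Kurosh}
A.~G. Kurosh, Die Untergruppen der freien Produkte von beliebigen
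Gruppen, \emph{Math. Ann.} \textbf{109} (1934), 647--660.

\bibitem{Mikhailov}
R.~Mikhailov, Two results on asphericity, arXiv:2608.20270.

\bibitem{Neumann}
B.~H. Neumann, On the number of generators of a free product,
\emph{J. London Math. Soc.} \textbf{18} (1943), 12--20.

\bibitem{Reutenauer}
C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Shirshov53}
A.~I. Shirshov, Subalgebras of free Lie algebras,
\emph{Mat. Sb.} \textbf{33} (1953), 441--452.

\bibitem{Shirshov62}
A.~I. Shirshov, On a hypothesis in the theory of Lie algebras,
\emph{Sibirsk. Mat. Zh.} \textbf{3} (1962), 297--301.

\bibitem{Stafford}
J.~T. Stafford, Stably free, projective right ideals,
\emph{Compositio Math.} \textbf{54} (1985), 63--78.

\end{thebibliography}
\end{document}
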